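\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Fl}{\mathrm{Fl}}

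\begin{document}
\title{Split forms of hyperspherical varieties and the duality involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complex hyperspherical $G$-variety whose inducing subgroup is connected has a split form over $\Q$ on which the duality involution of $G$ lifts to an antisymplectic automorphism. This establishes over $\Q$, and hence in almost all characteristics, an expectation of Ben-Zvi, Sakellaridis and Venkatesh. The split forms of the inducing homomorphism over a field $\KK$ of characteristic $0$ are parametrized by $H^1(\KK,Z)$ for a diagonalizable group $Z$, and those compatible with duality by the $2$-torsion of this group.
\end{abstract}

\section{Introduction}

Hyperspherical varieties are the Hamiltonian spaces that index periods and $L$-functions in the relative Langlands duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}. Their theory is developed over $\CC$, whereas the arithmetic applications need them over fields that are not algebraically closed. The problem of finding the right forms is raised in \cite[\S\S 3.9, 4.8 and 5.3]{BZSV}. The expectation there is that an anomaly-free hyperspherical $G$-variety $M$ has a distinguished split form over $\Z$, on which twisting by the duality involution $d$ of $G$ has the same effect as changing the signs of the symplectic form and the moment map. In symbols, $M^d\simeq\overline{M}$. This is a real condition on the form. It fails, for instance, for some split forms of $T^*(\SL_6/\Sp_6)$ over $\Q$.

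The earlier results concern mostly spherical varieties. Akhiezer and Vinberg \cite{AV} studied the compatibility of reductive spherical subgroups with Chevalley involutions over $\CC$. Borovoi and Gagliardi \cite{BG} determined when a spherical variety has a model over a given field. Integral forms of reductive spherical pairs are found in the work of Knop and R\"ohrle \cite{KR1,KR2}, and those of symmetric pairs in \cite{So}. These works do not treat the Whittaker and symplectic parts of a hyperspherical variety, nor the identity $M^d\simeq \overline{M}$ over $\Q$. For simple $G$, tables of anomaly-free hyperspherical varieties are given in \cite{TWZ}.

In this paper we construct a split form over $\Q$ satisfying $M^d\simeq\overline{M}$ for every reductive $G$ and every hyperspherical $M$, anomalous or not, whose inducing subgroup $H$ is connected (Theorem \ref{main}). The obstruction is a class in the Galois cohomology of a subgroup of a split torus, and we show that it is divisible by $2$ by comparing invariant bilinear forms. No classification of hyperspherical varieties is used. We do not obtain all that is expected in \cite{BZSV}: our forms spread out over $\Z[1/N]$ for an unspecified $N$, and we do not single out one form among those that we construct.

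\section{Notation}

The letter $\KK$ stands for a field of characteristic $0$, with algebraic closure $\overline{\KK}$. Our reference for Galois cohomology is \cite{Se}. Reductive groups are connected, and a simple group may have a finite centre. The centre, the adjoint group, the simply connected cover of the derived group and the flag variety of $G$ are written $Z(G)$, $G_{\ad}$, $G^{\scc}$ and $\Fl(G)$.

Each reductive group $G$ is taken in its split form over $\Q$, with a pinning. Thus we have a split maximal torus $T=T_G$, simple roots $\alpha_i$, and root vectors $e_i,f_i$ with $[e_i,f_i]=\alpha_i^\vee$. Let $w_0$ be the longest element of the Weyl group $W_G$, and write $-w_0\alpha_i=\alpha_{i^*}$. Two involutions $\theta=\theta_G$ and $d=d_G$ of $G$ are defined by
\[
\begin{array}{lll}
\theta(t)=t^{-1}, & \theta(e_i)=f_i, & \theta(f_i)=e_i,\\[2pt]
d(t)=w_0(t)^{-1},\quad & d(e_i)=-e_{i^*},\quad & d(f_i)=-f_{i^*},
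\end{array}
\]
where $t\in T$. The second is the \emph{duality involution} of \cite{Pr} and \cite{BZSV}.

Put $n_i=\exp(e_i)\exp(-f_i)\exp(e_i)$, and let $n_0\in G(\Q)$ be the product of the $n_i$ along any reduced word for $w_0$. Then $\Ad(n_0)f_i=-e_{i^*}$ by \cite[\S 9.3]{Sp}. Moreover $d(n_i)=n_{i^*}^{-1}$. Therefore
\begin{equation}\label{tits}
d=\Int(n_0)\circ\theta \qquad\text{and}\qquad d(n_0)=n_0^{-1}.
\end{equation}
The $\KK$-automorphisms of $G$ that invert $T$ are the $\Int(u)\circ\theta$ with $u\in T_{G_{\ad}}(\KK)$. They are involutions, and we call them \emph{Chevalley involutions}.

A reductive subgroup $H$ of a complex reductive group $L$ is \emph{spherical} if it has a dense orbit on $\Fl(L)$. It then has finitely many orbits there \cite{Br}. If $H\subset H_1\subset L$ with $H_1$ reductive and $H$ spherical in $L$, then $H$ is spherical in $H_1$ and $H_1$ is spherical in $L$ \cite[Lemma 2.3]{KR1}.

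\section{The structure theorem}

A \emph{datum} for $G$ over $\KK$ is a pair $(\varphi,S)$. Here $\varphi:H\times\SL_2\to G$ is a $\KK$-homomorphism that is injective on the split reductive group $H$, and $(S,\omega_S)$ is a symplectic representation of $H$ over $\KK$. The moment map of $S$ is given by $\mu_S(s)(X)=\frac12\omega_S(Xs,s)$.

The factor $\SL_2$ provides nilpotent elements $e,f\in\fg$ and a cocharacter $\varpi$. Let $L$ be the centralizer of $\varpi$, and $U$ the unipotent group whose Lie algebra is the sum of the positive weight spaces of $\varpi$. With $\kappa$ the Killing form, let $\Sigma=\kappa(f,\cdot)+[e,\fg]^\perp\subset\fg^*$ be the Slodowy slice.\footnote{Another invariant form rescales the components of $f$ in the simple factors of $\fg$. Over $\CC$ this is undone by the corresponding components of $\varpi$, which commute with $H$.} Then $G\times\Sigma$ is a symplectic subvariety of $T^*G=G\times\fg^*$. The \emph{Whittaker induction} of the datum is the Hamiltonian reduction
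\begin{equation}\label{induction}
M(\varphi,S)=\{(x,\xi,s)\in G\times\Sigma\times S\ :\ \xi|_{\fh}=\mu_S(s)\}\,/\,H ,
\end{equation}
where $y\in H$ sends $(x,\xi,s)$ to $(xy^{-1},y\xi,ys)$. The group $G$ acts on the left, with moment map $\mu(x,\xi,s)=x\xi$. The grading is the action of $\mathbb{G}_m$ given by
\[
c\cdot(x,\xi,s)=\big(x\varpi(c)^{-1},\ c^2\varpi(c)\xi,\ cs\big).
\]
See \cite[\S 3.4]{BZSV}, and \cite{GG} for the description by slices. The construction commutes with field extensions, and conjugate data give isomorphic varieties.

A graded smooth affine Hamiltonian $G$-variety over $\CC$ is \emph{hyperspherical} if its invariant rational functions Poisson commute and it satisfies the auxiliary conditions of \cite[\S 3.5.1]{BZSV}. We use the definition only through the following result \cite[Theorem 3.6.1 and Proposition 3.6.3]{BZSV}.

\begin{theorem}\label{structure}
Every hyperspherical variety has the form $M(\varphi,S)$, if one allows $H$ to be disconnected. Furthermore:
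\begin{enumerate}
\item[(i)] $H$ is spherical in $L$.
\item[(ii)] Let $H_0$ be the image in $H$ of the stabilizer in $HU$ of a general cotangent vector at the base point of $G/HU$. Then the $H_0$-invariant rational functions on $S$ Poisson commute. \qed
\end{enumerate}
\end{theorem}

From now on $H$ is connected, and a complex datum satisfying (i) and (ii) will be called \emph{admissible}. We denote by $C$ the identity component of the centralizer of $\varphi(\SL_2)$ in $G$. It is reductive and $H\subset C\subset L$, so $H$ is spherical in $C$.

\begin{lemma}\label{torus}
If $H$ is a reductive spherical subgroup of a complex reductive group $L$, then the centralizer $Z_L(T_H)$ is a torus.
\end{lemma}

\begin{proof}
The normalizer of $T_H$ in $H$ is transitive on the $T_H$-fixed points of any $H$-orbit, by the conjugacy of maximal tori in a stabilizer. Hence $T_H$ has finitely many fixed points on $\Fl(L)$. But each component of the fixed locus is a copy of $\Fl(Z_L(T_H))$.
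\end{proof}

\begin{corollary}\label{principal}
The element $e$ of an admissible datum is a principal nilpotent element of a Levi subalgebra.
\end{corollary}

\begin{proof}
Let $T_C\supset T_H$ be a maximal torus of $C$. Then $e$ is distinguished in the Lie algebra of $Z_G(T_C)$, hence even \cite[\S 5.7]{Ca}. By the Lemma, $\varpi$ is regular in $Z_G(T_C)$. So all labels of the weighted Dynkin diagram of $e$ in this group are equal to $2$.
\end{proof}

\section{Split forms}

\begin{definition}
A \emph{split form} over $\Q$ of a complex datum $(\varphi,S)$ is a datum $(\varphi_0,S_0)$ over $\Q$ such that $\varphi_0$ is $G(\CC)$-conjugate to $\varphi$ and $S_0\otimes\CC\simeq S$. We then call $M(\varphi_0,S_0)$ a split form of $M(\varphi,S)$. A split form over $\KK$ is a datum over $\KK$ related to $(\varphi_0,S_0)$ in the same way over $\overline{\KK}$.
\end{definition}

We shall see in the next section that admissible data have split forms. Here we describe all the forms in terms of one of them.

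The module $S$ is easily dealt with. The irreducible representations of $H$ and their invariant bilinear forms are defined over $\Q$. A symplectic representation over $\KK$ is therefore an orthogonal sum of modules of the types
\begin{equation}\label{types}
W\oplus W^* \ \text{ with $W$ irreducible},\qquad\quad W\ \text{ irreducible and symplectic}.
\end{equation}
In particular $S$ has a form over $\Q$, which can be chosen to retain a given decomposition into two $H$-stable Lagrangians. Its forms over $\KK$ correspond to the choices of a quadratic form on the multiplicity space of each symplectic irreducible constituent.

We turn to $\varphi$. Let $F$ be a split reductive group. A $\KK$-homomorphism $\varphi:F\to G$ will be called \emph{regular} if the centralizer of $\varphi(T_F)$ is $T$. The centralizer of a split torus of $G$ is split. So by Lemma \ref{torus}, the homomorphism in any split form of an admissible datum is $G(\KK)$-conjugate to a regular one.

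For regular $\varphi$, the centralizer $Z$ of $\varphi(F)$ is a closed subgroup of $T$. It is thus the product of a split torus and of groups $\mu_{m_1},\dots,\mu_{m_r}$. Hilbert's Theorem 90 gives
\begin{equation}\label{kummer}
H^1(\KK,Z)=(T/Z)(\KK)/T(\KK)\simeq\prod_i \KK^\times/(\KK^\times)^{m_i}.
\end{equation}
We write this group additively, and denote by $[s]$ the class of $s\in(T/Z)(\KK)$. The homomorphism $\varphi_s=\Int(s)\circ\varphi$ is well defined and is rational over $\KK$. A centralizer inside a split torus is used in the same manner by Pianzola and Stolin \cite[\S 4]{PS} to classify Lie bialgebra structures.

\begin{proposition}\label{classes}
Let $\varphi$ be regular. Then $[s]\mapsto\varphi_s$ is a bijection from $H^1(\KK,Z)$ onto the set of $G(\KK)$-conjugacy classes of $\KK$-homomorphisms that are conjugate to $\varphi$ over $\overline{\KK}$.
\end{proposition}

\begin{proof}
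These classes are the $G(\KK)$-orbits on $(G/Z)(\KK)$, so they correspond to the kernel of $H^1(\KK,Z)\to H^1(\KK,G)$. This map factors through $H^1(\KK,T)=1$.
\end{proof}

\begin{remark}\label{pfaffian}
Let $G=\SL_6$ and $H=\Sp_6$, with $e=0$ and $S=0$. The split forms of $M$ are the $T^*X_c$, where $X_c$ is the variety of alternating matrices with Pfaffian $c\in\KK^\times$. Equivariant maps $X_c\to X_{c'}$ are scalar multiplications, so one exists only if $c'/c$ is a cube. Inversion of matrices shows that the twist of $X_c$ by $d$ is $X_{1/c}$. Since $X_c$ is the fixed locus of the grading, the identity $M^d\simeq\overline M$ fails over $\Q$ for $c=2$.
\end{remark}

\section{Self-dual split forms}

\subsection{Definition of the obstruction}

\begin{definition}
Let $\vartheta$ be a Chevalley involution of $F$. A $\KK$-homomorphism $\varphi:F\to G$ is \emph{$\vartheta$-self-dual} if
\[
\theta_G\circ\varphi=\Int(g)\circ\varphi\circ\vartheta\quad\text{for some } g\in G(\KK).
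\]
When $\vartheta=\theta_F$ we say that $\varphi$ is \emph{self-dual}.
\end{definition}

Let $\varphi$ be regular, and assume that $\varphi^*=\theta_G\circ\varphi\circ\vartheta$ is conjugate to $\varphi$ over $\overline{\KK}$. The two homomorphisms agree on $T_F$, so $\varphi^*=\Int(t)\circ\varphi$ with $t\in T(\overline{\KK})$. The element $t$ is unique modulo $Z$. It therefore defines a point of $(T/Z)(\KK)$, and a class
\[
o(\varphi)=[t]\in H^1(\KK,Z).
\]
This class vanishes if and only if $\varphi$ is $\vartheta$-self-dual. Since $(\varphi_s)^*=\Int(s^{-1})\circ\varphi^*$, we have
\begin{equation}\label{shift}
o(\varphi_s)=o(\varphi)-2[s].
\end{equation}
Thus $\varphi$ has a $\vartheta$-self-dual form exactly when $o(\varphi)$ is divisible by $2$. By (\ref{kummer}), this happens if and only if $\chi_*o(\varphi)\in\KK^\times/(\KK^\times)^2$ is trivial for every character $\chi:Z\to\mu_2$.

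To compute these square classes we need a variant of the classical determination of the Frobenius--Schur sign.

\begin{lemma}\label{sign}
Let $V$ be an irreducible representation of $G$ over $\KK$ with a non-zero invariant bilinear form $b$, and write $b(v,v')=\varepsilon\, b(v',v)$. There is a $\KK$-linear automorphism $\Theta_V$ of $V$ such that
\[
\Theta_V(xv)=\theta(x)\Theta_V(v)\quad (x\in G),\qquad b(\Theta_Vv,\Theta_Vv')=\varepsilon\, b(v,v').
\]
\end{lemma}

\begin{proof}
The twist of $V$ by $d$ is $V^*\simeq V$. So there is an automorphism $D$ with $D(xv)=d(x)D(v)$, and we may assume that it fixes a highest weight vector $v_0$. By Schur's Lemma, $D$ multiplies $b$ by a scalar. We have $b(v_0,n_0v_0)\neq0$, and by (\ref{tits})
\[
b(Dv_0,Dn_0v_0)=b(v_0,n_0^{-1}v_0)=b(n_0v_0,v_0)=\varepsilon\, b(v_0,n_0v_0).
\]
The scalar is therefore $\varepsilon$. Take $\Theta_V=n_0^{-1}D$.
\end{proof}

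\begin{proposition}\label{parity}
Keep the above assumptions on $\varphi$, with $\vartheta=\theta_F$, and suppose that $Z=Z(G)$. Let $V$ be a self-dual irreducible representation of $G$ with central character $\chi$. If some self-dual irreducible representation $W$ of $F$ occurs exactly once in $V$, then $\chi_*o(\varphi)$ is trivial.
\end{proposition}

\begin{proof}
Let $a\in\KK^\times$ represent $\chi_*o(\varphi)$. This means that $\chi(t^{-1}\gamma(t))=\gamma(\sqrt a)/\sqrt a$ for all $\gamma\in\mathrm{Gal}(\overline{\KK}/\KK)$. The operator $\sqrt a\,t$ on $V\otimes\overline{\KK}$ is then Galois invariant. Hence $P=(\sqrt a\,t)^{-1}\Theta_V$ is defined over $\KK$. It multiplies the invariant form $b$ by $\varepsilon/a$, and
\[
P\,\varphi(y)=\varphi(\theta_F(y))\,P\qquad (y\in F).
\]
It follows that $P(W)$ is a submodule isomorphic to $W^*\simeq W$, so $P(W)=W$. Because $W$ is self-dual and occurs once, $b$ is non-degenerate on $W$, and of course it has the same sign $\varepsilon$ there. By Schur's Lemma $P|_W=c\,\Theta_W$ with $c\in\KK^\times$. Lemma \ref{sign}, applied to $F$, now gives $\varepsilon/a=c^2\varepsilon$. Thus $a$ is a square.
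\end{proof}

\begin{corollary}\label{criterion}
Let $G$ be simple and simply connected, and $F$ semisimple. Let $\varphi:F\to G$ be regular and conjugate to $\theta_G\circ\varphi\circ\theta_F$ over $\overline{\KK}$, with $Z=Z(G)$. Then some $\varphi_s$ is self-dual in each of the following cases.
\begin{enumerate}
\item[(i)] $Z(G)$ has odd order.
\item[(ii)] $-1\in W_F$.
\item[(iii)] $Z(G)$ has only one character of order $2$, and this is the central character of a self-dual representation that is irreducible under $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (ii) needs an argument. Every character of order $2$ of $Z(G)$ is the central character of a self-dual irreducible representation $V$. One takes $\bigwedge^n$ in type $A_{2n-1}$, a natural or (half-)spin representation in types $B$, $C$, $D$, and the $56$-dimensional representation in type $E_7$.

Choose a regular cocharacter of $T_F$ whose image is regular in $G$. Its top weight space in $V$ is a line. This line generates an irreducible $F$-submodule $W$, which occurs only once. Since $-1\in W_F$, the module $W$ is self-dual.
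\end{proof}

\subsection{The obstruction for hyperspherical varieties}

We can now state the main result.

\begin{theorem}\label{main}
Let $M$ be the Whittaker induction of an admissible datum, for example a hyperspherical variety with $H$ connected.
\begin{enumerate}
\item[(1)] The datum has a split form $(\varphi,S)$ over $\Q$ with $\varphi$ regular and $\vartheta$-self-dual. Here $\vartheta=(\Int(u)\circ\theta_H)\times\theta_{\SL_2}$, and $u\in T_{H_{\ad}}(\Q)$ has non-trivial components only in simple factors that act trivially on $S$.
\item[(2)] The $G(\KK)$-conjugacy classes of $\vartheta$-self-dual forms of $\varphi$ over $\KK$ correspond bijectively to the elements of $H^1(\KK,Z)$ killed by $2$.
\item[(3)] Let $\varphi'$ be one of these, and let $S'$ be any form of $S$ over $\KK$. Then $M(\varphi',S')$ has a $\KK$-automorphism $\Phi$, commuting with the grading, such that
\[
\Phi^*\omega=-\omega,\qquad \Phi(xm)=d(x)\Phi(m)\quad(x\in G),\qquad \mu\circ\Phi=-d\circ\mu .
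\]
That is, $M^d\simeq\overline M$ holds for this form.
\end{enumerate}
\end{theorem}

For (1) we factor $\varphi$ as $H\times\SL_2\to C\times\SL_2\to G$ and treat the two maps separately.

\subsubsection{Good homomorphisms}

Call a homomorphism of complex reductive groups \emph{good} if it is conjugate to a self-dual homomorphism defined over $\Q$. Every automorphism is the product of an inner one and a pinned one, and the latter is defined over $\Q$ and commutes with $\theta$. So this notion does not depend on how the groups are identified with their pinned split forms.

\begin{lemma}\label{good}
\begin{enumerate}
\item[(a)] A composite of good homomorphisms is good. A homomorphism into a product is good if its components are.
\item[(b)] If $\varphi:F\to G$ maps $Z(F)^\circ$ into $Z(G)$ and $\varphi^{\scc}:F^{\scc}\to G^{\scc}$ is good, then $\varphi$ is good. In particular, surjections are good.
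\item[(c)] The inclusion of a reductive subgroup of maximal rank is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. In (b), conjugate so that $\varphi^{\scc}$ is defined over $\Q$ and self-dual, with element $g\in G^{\scc}(\Q)$. The restriction of $\varphi$ to $Z(F)^\circ$ is a homomorphism of split tori. It is therefore defined over $\Q$ and commutes with inversion, and it is unaffected by $\Int(g)$. We conclude because $F$ is a quotient of $Z(F)^\circ\times F^{\scc}$. For a surjection, $\varphi^{\scc}$ is a projection followed by an isomorphism.

For (c) we use the algorithm of Borel and de Siebenthal. By (a) it suffices to treat one step of it. Such a step deletes a node of the Dynkin diagram, or replaces a component not of type $A$ by its extended diagram with a node deleted. Outside type $A$ the Coxeter number is even, so the highest root has odd height. The new subgroup thus has a base consisting of roots of odd height.

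Extend the pinning of $G$ to a Chevalley basis, with $[e_\beta,e_{-\beta}]=\beta^\vee$, for which $e_\beta\mapsto -e_{-\beta}$ is an automorphism. Then
\[
\theta_G(e_\beta)=(-1)^{\mathrm{ht}(\beta)+1}e_{-\beta}.
\]
If we pin the subgroup by the $e_\beta$ with $\beta$ in its base, $\theta_G$ restricts to its own involution $\theta$.
\end{proof}

\subsubsection{The homomorphism $C\times\SL_2\to G$}

\begin{proposition}\label{whittaker}
Let $\iota:\SL_2\to G$ be principal in a Levi subgroup, and let $C$ be the identity component of its centralizer. Then the product map $\psi:C\times\SL_2\to G$ is good.
\end{proposition}

\begin{proof}
We may assume that the Levi subgroup is a standard one $L_I$, and that
\[
e=\sum_{i\in I}e_i,\qquad f=\sum_{i\in I}c_if_i\qquad(c_i\in\Z_{>0}).
\]
Then $C$ is defined over $\Q$. It is split, because $Z(L_I)^\circ$ is a maximal torus of it. The centralizer of this torus is $L_I$, so $\psi$ is regular.

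Choose $t\in T(\overline{\Q})$ with $\alpha_i(t)=c_i^{-1}$ for $i\in I$. Then $\Int(t)\circ\theta_G$ exchanges $e$ and $f$. It therefore preserves $C$, and it inverts $Z(L_I)^\circ$. Hence $\theta_G\circ\psi\circ\theta_{C\times\SL_2}$ is conjugate to $\psi$ over $\overline{\Q}$.

We argue by induction on $\dim G$. The centralizer $Z$ of $\psi$ lies in $T$ and fixes $e$, so it lies in $Z(L_I)$. Suppose that $z\in Z$ is not central in $G$. Then $Z_G(z)^\circ$ is a proper subgroup of maximal rank, which contains $C$ and has $L_I$ as a Levi subgroup. We conclude by induction and Lemma \ref{good}(c).

We may thus assume that $Z=Z(G)$. In particular $Z(C)\subset Z(G)$. By Lemma \ref{good}(a),(b) we may further assume that $G$ is simple and simply connected, and then $C$ is semisimple. By Corollary \ref{criterion}(i),(ii), only the cases where $Z(G)$ has even order and $-1\notin W_C$ remain.

For classical $G$, write the natural representation as $V=\bigoplus_m A_m\otimes V_m$, where $V_m$ is the irreducible representation of $\SL_2$ of dimension $m$.

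\smallskip
\emph{Type $A$.} Since $Z$ is finite there is a single summand, and $C=\SL_a$ with $a=\dim A_m$. The map $\SL_2\to\SL_m$ is good, being the case $a=1$ already settled. It remains to see that the tensor product $\SL_a\times\SL_m\to\SL_{am}$ is good. On $\SL_n$ we have
\[
\theta(x)=J_n\,{}^tx^{-1}J_n^{-1},\qquad J_n=\mathrm{diag}(1,-1,1,\dots).
\]
The matrices $J_a\otimes J_m$ and $J_{am}$ are diagonal, with entries $\pm1$ and equal traces. They are equal for a suitable ordering of the basis. The tensor product map then commutes with $\theta$.

\smallskip
\emph{Types $B$, $C$, $D$.} The image of $C$ in $\mathrm{GL}(V)$ is a product of groups $\SO(A_m)$ and $\Sp(A_m)$. Since $-1\notin W_C$, there is a factor $\SO(A_m)$ with $\dim A_m\equiv2\pmod 4$. Here $\dim A_m\geq6$, as $C$ is semisimple. The element $-1$ of this factor lifts to an element of $Z=Z(G)$. Hence $V=A_m\otimes V_m$, which is irreducible under $C\times\SL_2$. Now either $G=\Sp(V)$, or else $m$ is odd, $\dim V\equiv 2\pmod 4$ and $G=\Spin(V)$ has centre $\mu_4$. In both cases Corollary \ref{criterion}(iii) applies.

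\smallskip
\emph{Type $E_7$.} By the table of centralizers in \cite[\S 13.1]{Ca}, the only nilpotent class with $C$ semisimple and $-1\notin W_C$ is the class $A_2$, for which $C$ has type $A_5$. The image of $\psi$ then lies in a maximal rank subgroup of type $A_2A_5$, whose centre has an element of order $3$. This contradicts $Z=Z(G)$.
\end{proof}

\subsubsection{The inclusion $H\subset C$}

One family of spherical subgroups has to be set apart.

\begin{definition}
Let $H\subset C$ be complex reductive groups. A simple normal subgroup $N$ of $H$ is an \emph{orthogonal factor} of $(C,H)$ if it lies in a simple subgroup $A$ of $C$ that commutes with $Z_H(N)^\circ$, and $(\fa,\fn)\simeq(\mathfrak{sl}_{2n},\mathfrak{so}_{2n})$ for some $n\geq3$.
\end{definition}

\begin{lemma}\label{inherit}
Let $H\subset H_1\subset C$ be reductive, with $H$ spherical in $C$. Then every orthogonal factor $N$ of $(C,H_1)$ is an orthogonal factor of $(C,H)$.
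\end{lemma}

\begin{proof}
Put $H'=Z_{H_1}(N)^\circ$, so that $\fh\subset\fn\oplus\fh'$. The group $H$ is spherical in $AH'$, so it has a dense orbit on $\Fl(A)\times\Fl(H')$. We have $\dim\Fl(A)=n(2n-1)=\dim N$. Hence the projection $\fh\to\fn$ is surjective, and its kernel $\fh''$ is the Lie algebra of the stabilizer of a general point of $\Fl(A)$. The corresponding subgroup $H''$ therefore has a dense orbit on $\Fl(H')$. By Lemma \ref{torus}, its centralizer in $H'$ is commutative.

Write $\fh=\fn'\oplus\fh''$ with $\fn'$ an ideal isomorphic to $\fn$. The projection of $\fn'$ to $\fh'$ commutes with $\fh''$, so it is zero. Thus $\fn'=\fn$, and $Z_H(N)^\circ=H''$ commutes with $A$.
\end{proof}

\begin{proposition}\label{spherical}
Let $H$ be a reductive spherical subgroup of a complex reductive group $C$. The inclusion is conjugate to a $\Q$-homomorphism $\varphi$ with
\begin{equation}\label{almost}
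\theta_C\circ\varphi=\Int(g)\circ\varphi\circ\Int(u)\circ\theta_H ,
\end{equation}
where $g\in C(\Q)$, and $u\in T_{H_{\ad}}(\Q)$ has non-trivial components only in orthogonal factors.
\end{proposition}

\begin{proof}
For a split simple group $N$, the group $N_{\ad}(\Q)$ is the product of the image of $N(\Q)$ and $T_{N_{\ad}}(\Q)$. So it is enough to find $u$ in the product of the groups $N_{\ad}(\Q)$, with $N$ running over the orthogonal factors. We use induction on $\dim C$, and then on $\dim C-\dim H$. The case $H=C$ is trivial.

Suppose first that $H\subsetneq H_1\subsetneq C$ with $H_1$ reductive. Induction provides $(\varphi_1,g_1,u_1)$ for $H\subset H_1$ and $(\varphi_2,g_2,u_2)$ for $H_1\subset C$. By Lemma \ref{inherit}, the factors on which $u_2$ is non-trivial are contained in $\varphi_1(H)$. Hence $\Int(u_2)\circ\varphi_1=\varphi_1\circ\Int(u_2')$, where $u_2'$ is supported on orthogonal factors of $(C,H)$. Orthogonal factors of $(H_1,H)$ are also orthogonal factors of $(C,H)$. So (\ref{almost}) holds with
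\[
\varphi=\varphi_2\circ\varphi_1,\qquad g=g_2\,\varphi_2\big(\Int(u_2)g_1\big),\qquad u=u_2'u_1 .
\]

Now let $H$ be maximal among the proper reductive subgroups. By Lemma \ref{good}(c) we may assume that it does not have maximal rank. It then lies in no proper Levi subgroup, so $Z(H)^\circ$ is central in $C$. If $H^{\scc}$ maps onto every simple factor of $C^{\scc}$, the inclusion is good by Lemma \ref{good}(a),(b). Otherwise maximality shows that $H$ contains $Z(C)^\circ$ and all simple factors of $C$ but one. The proof of Lemma \ref{good}(b) applies unchanged to (\ref{almost}), so we may assume that $C$ is simple and simply connected. Then $H$ is semisimple.

Inspection of Kr\"amer's classification (\cite{Kr}, reproduced in the tables of \cite{KR1}) shows that a maximal reductive subgroup which is spherical and not of maximal rank is of one of two kinds: the fixed group of an outer involution, or $G_2\subset\Spin_7$.

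An outer involution is conjugate to $\Int(t)\circ\sigma$, where $\sigma$ is a pinned involution and $t\in T_{C_{\ad}}$ satisfies $\sigma(t)=t$ and $t^2=1$ \cite[Ch.~8]{Kac}. This automorphism is defined over $\Q$ and commutes with $\theta_C$. Its fixed group $H$ has the split maximal torus $(T_C^\sigma)^\circ$. The inclusion $\varphi$ is therefore regular, and $\theta_C$ restricts to a Chevalley involution of $H$. If the pair is $(\mathfrak{sl}_{2n},\mathfrak{so}_{2n})$ with $n\geq3$, then $H$ is itself an orthogonal factor and we already have (\ref{almost}). In any case, $\theta_C\circ\varphi\circ\theta_H$ is conjugate to $\varphi$ over $\overline{\Q}$.

The inclusion $G_2\subset\Spin_7$ is defined over $\Q$ by the split octonions, and we can take it to be regular. The same conjugacy holds, because the non-trivial homomorphisms $G_2\to\Spin_7$ form one class over $\overline{\Q}$.

In the cases left, $H$ has type $B_n$, $C_n$, $B_pB_q$ (including $A_1A_1$), $F_4$ or $G_2$. So $-1\in W_H$. The centralizer of $H$ lies in $T_C$, and it equals $Z(C)$, since otherwise $H$ would lie in a proper subgroup of maximal rank. By Corollary \ref{criterion}(ii) the inclusion is good.
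\end{proof}

\begin{lemma}\label{trivial}
For an admissible datum, every orthogonal factor $N$ of $(C,H)$ acts trivially on $S$.
\end{lemma}

\begin{proof}
The cotangent space of $G/HU$ at the base point maps equivariantly onto $(\fl/\fh)^*$, and then onto $(\fa/\fn)^*$. The groups $U$ and $Z_H(N)^\circ$ act trivially on the last space. A general traceless symmetric matrix has finite stabilizer in $\SO_{2n}$. Hence $H_0^\circ\subset Z_H(N)$, with $H_0$ as in Theorem \ref{structure}(ii).

The functions $\mu_S(\cdot)(X)$, $X\in\fn$, are thus invariant under $H_0^\circ$. They are algebraic over the field of $H_0$-invariants, so they Poisson commute. Therefore $\fn=[\fn,\fn]$ acts trivially on $S$.
\end{proof}

\subsubsection{Construction of $\Phi$}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{principal}, Proposition \ref{whittaker} applies to $C\times\SL_2\to G$. Compose its self-dual form with the form of $H\subset C$ given by Proposition \ref{spherical}, and conjugate by $G(\Q)$ to make the result regular. Together with Lemma \ref{trivial} and (\ref{types}), this proves (1). Since $o(\varphi)=0$, part (2) follows from Proposition \ref{classes} and (\ref{shift}).

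For (3), put $\vartheta_H=\Int(u)\circ\theta_H$. We first find an antisymplectic automorphism $\Theta$ of $S'$ with $\Theta(ys)=\theta_H(y)\Theta(s)$ for $y\in H$. It suffices to treat the summands in (\ref{types}). On a symplectic irreducible $W$ we take $\Theta_W$ from Lemma \ref{sign}. On $W\oplus W^*$ we take an intertwiner exchanging the two summands. It multiplies the symplectic form by a scalar, which we make equal to $-1$ by rescaling on $W$. By the condition on $u$, we also have $\Theta(ys)=\vartheta_H(y)\Theta(s)$. It follows that
\begin{equation}\label{moment}
\mu_{S'}(\Theta s)=-\vartheta_H\big(\mu_{S'}(s)\big).
\end{equation}

Next apply (\ref{tits}) to $G$ and to $\SL_2$. As $\varphi'$ is $\vartheta$-self-dual, there is $g\in G(\KK)$ such that $\tau=\Int(g)^{-1}\circ d_G$ satisfies
\[
\tau\circ\varphi'=\varphi'\circ(\vartheta_H\times d_{\SL_2}).
\]
So $\tau$ fixes $\varpi$, changes the signs of $e$ and $f$, and restricts to $\vartheta_H$ on $H$. Since $\tau$ preserves $\kappa$, the map $-\tau$ preserves $\Sigma$. Consider the automorphism
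\[
(x,\xi,s)\longmapsto\big(g\,\tau(x),\ -\tau(\xi),\ \Theta s\big)
\]
of $G\times\Sigma\times S'$. It is antisymplectic and commutes with the grading. It intertwines the action of $y\in H$ with that of $\vartheta_H(y)$, and by (\ref{moment}) it preserves the equation in (\ref{induction}). It therefore descends to an antisymplectic automorphism $\Phi$ of $M(\varphi',S')$. The two remaining identities follow from $d_G=\Int(g)\circ\tau$.
\end{proof}

All the objects above are of finite presentation over $\Q$, so they spread out.

\begin{corollary}
Every hyperspherical variety with $H$ connected has a split form satisfying $M^d\simeq\overline M$ over $\Z[1/N]$ for some $N$. In particular it has one over every field whose characteristic is $0$ or prime to $N$. \qed
\end{corollary}

From (\ref{kummer}) and (\ref{types}) we also get a uniqueness statement.

\begin{corollary}
Suppose that $Z/Z^\circ$ has odd order and that $S$ has no symplectic irreducible constituent. Then over each $\KK$ the datum has exactly one $\vartheta$-self-dual split form, up to $G(\KK)$-conjugacy of $\varphi$ and isomorphism of $S$. \qed
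\end{corollary}

\begin{remark}
Regularity alone does not make the obstruction divisible by $2$. Consider the symmetric square $\varphi:\SL_3\to\SL_6$. A self-dual form of it would give a bilinear form $b$ on $\Q^6$ with $b(\varphi(y)v,\varphi(\theta y)v')=b(v,v')$, whose determinant is $\det J_6=-1$ modulo squares. Such a form is a multiple of the one induced by $J_3$, which is $\langle1,1,1,-2,2,-2\rangle$. Its determinant is $2$ modulo squares. So this regular homomorphism is not good.
\end{remark}

\begin{thebibliography}{BZSV}

\bibitem[AV]{AV} D.~Akhiezer and E.~Vinberg, \emph{Weakly symmetric spaces and spherical varieties}, Transform. Groups \textbf{4} (1999).

\bibitem[BZSV]{BZSV} D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[BG]{BG} M.~Borovoi and G.~Gagliardi, \emph{Existence of equivariant models of spherical varieties and other $G$-varieties}, arXiv:1810.08960.

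\bibitem[Br]{Br} M.~Brion, \emph{Quelques propri\'et\'es des espaces homog\`enes sph\'eriques}, Manuscripta Math. \textbf{55} (1986).

\bibitem[Ca]{Ca} R.~Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).

\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KR1]{KR1} F.~Knop and G.~R\"ohrle, \emph{Spherical subgroups in simple algebraic groups}, Compos. Math. \textbf{151} (2015).

\bibitem[KR2]{KR2} F.~Knop and G.~R\"ohrle, \emph{Spherical subgroups in reductive algebraic groups}, arXiv:2607.03864.

\bibitem[Kr]{Kr} M.~Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. \textbf{38} (1979).

\bibitem[PS]{PS} A.~Pianzola and A.~Stolin, \emph{Belavin--Drinfeld quantum groups and Lie bialgebras: Galois cohomology considerations}, arXiv preprint, 2016.

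\bibitem[Pr]{Pr} D.~Prasad, \emph{Generalizing the MVW involution, and the contragredient}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[So]{So} J.~Song, \emph{Symmetric subgroup schemes}, arXiv:2512.01398.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem[TWZ]{TWZ} G.~Tang, C.~Wan and L.~Zhang, \emph{Anomaly-free hyperspherical Hamiltonian spaces for simple reductive groups}, arXiv:2602.12637.

\end{thebibliography}

\end{document}
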